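\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{theorem}
\usepackage{hyperref}

\theoremstyle{change}
\newtheorem{definition}{Definition:}[section]
\newtheorem{theorem}[definition]{Theorem:}
\newtheorem{lemma}[definition]{Lemma:}
\newtheorem{corollary}[definition]{Corollary:}
{\theorembodyfont{\rmfamily} \newtheorem{example}[definition]{Example:}}

\newcommand{\MC}{\mathcal{M}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\CE}[1]{C_0^{\mathrm{E#1}}}

\begin{document}

\title{A short proof of the entropy bounds for zero-delay coding of non-linear dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The state of a deterministic system with a random initial condition is to be tracked without delay through a finite noiseless channel. Kawan and Y\"uksel bounded the capacity that this requires, under three accuracy criteria, in terms of topological and metric entropy. We derive all of their bounds from one coding policy, one counting argument and Fano's inequality. Neither the Shannon-McMillan-Breiman theorem nor Birkhoff's theorem is used. The same proof removes their large-deviation hypothesis, their restriction to periodic finite-memory policies, and the invertibility of the system.
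\end{abstract}

\section{Introduction}

This paper gives an elementary proof of the results of Kawan and Y\"uksel \cite{KY}, which identify the entropies of a dynamical system as the channel capacities needed to estimate its state. We begin with the estimation problem, and then describe the existing proofs and the origins of the ideas used here.

\subsection{The Problem}

Consider the system
\begin{equation*}
  x_{t+1} = f(x_t),\quad t = 0,1,2,\ldots,
\end{equation*}
where $f$ is a continuous self-map of a compact metric space $(X,d)$ and $x_0$ is drawn from a Borel probability measure $\pi_0$. In \cite{KY} the map is a homeomorphism; we do not require this.

A noiseless channel carries one letter of $\MC = \{0,\ldots,m-1\}$ per time step, so its capacity is $\log m$ (logarithms are binary). A \emph{policy} consists of Borel maps $\delta_t:X^{t+1}\to\MC$ for the coder and maps $\gamma_t:\MC^{t+1}\to X$ for the estimator. They produce the letters, the estimates and the errors
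\begin{gather*}
  q_t = \delta_t(x_0,\ldots,x_t),\qquad \hat{x}_t = \gamma_t(q_0,\ldots,q_t),\\
  e_t = d(x_t,\hat{x}_t).
\end{gather*}
Since $x_0$ determines the orbit, a coder is simply a sequence of Borel functions $q_t$ of $x_0$. Fix $p>0$. For an accuracy $\ep>0$, the objectives of \cite{KY} are as follows.
\begin{enumerate}
\item[(E1)] Eventual almost sure estimation: for some constant $T$, almost surely $e_t\leq\ep$ for all $t\geq T$.
\item[(E2)] Asymptotic almost sure estimation: almost surely $\limsup_{t\to\infty}e_t\leq\ep$.
\item[(E3)] Asymptotic estimation in expectation: the errors satisfy $\limsup_{t\to\infty}E[e_t^p]\leq\ep$.
\end{enumerate}

For each objective, let $C_\ep$ be the least value of $\log m$ for which some policy achieves it ($\infty$ if there is none), and let $C_0 = \lim_{\ep\downarrow0}C_\ep$. Thus $C_0\leq\log m$ means that $m$ letters suffice for every $\ep>0$. A superscript indicates the objective. Clearly (E1) implies (E2). As the errors are bounded, (E2) and Fatou's lemma give $\limsup_t E[e_t^p]\leq\ep^p$. Therefore
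\begin{equation}\label{eq_order}
  \CE{3}\leq\CE{2}\leq\CE{1}.
\end{equation}

\subsection{Literature Review}

Three lines of work are relevant.

{\bf Estimation over finite channels.} Savkin \cite{Sav} and Matveev and Pogromsky \cite{MP} related worst-case estimation to topological entropy. The criteria (E1)--(E3) are treated in the six theorems of \cite{KY}, where the upper bounds come from three coding schemes. The scheme for (E1), taken from \cite{MP}, uses spanning sets. The other two use the typical sets of the Shannon-McMillan-Breiman theorem, and the one for (E2) also needs growing blocks, the Borel-Cantelli lemma and a large-deviation hypothesis. The two lower bounds by metric entropy have separate proofs. For (E2), the proof rests on a lemma of Newhouse. For (E3), it rests on Birkhoff's theorem and on a version of Katok's entropy formula \cite{Kat} that tolerates errors at a small fraction of times, and it covers only periodic policies with finite memory. The sequel \cite{KY2} on stochastic systems also restricts the coders in its metric entropy bound for (E3). From \cite{MP,KY} we keep the idea of transmitting the orbit ahead of time and the counting argument for (E1).

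{\bf Ergodic theory and rate distortion.} For ergodic measures, the rate distortion function tends to the metric entropy as the distortion vanishes; see Velozo and Velozo \cite{VV} and Yang \cite{Yan}. The ergodic case of our lower bound for (E3) can also be deduced from this fact, whose proof in \cite{VV} passes through the lossy source coding theorem and an averaged form of Katok's formula. We argue directly, by the classical weak converse based on Fano's inequality \cite{CT}. To apply it we shrink the cells of a partition to compact sets, a device found in Misiurewicz's proof of the variational principle \cite{Mis} and in Newhouse's lemma \cite[Lem.~IV.4]{KY}.

{\bf Variable-length codes on fixed-rate channels.} Sending prefix codewords through a channel of constant rate is an old idea, see Jelinek \cite{Jel}. Requiring the mean word length to stay below the channel rate is Loynes' stability condition for a queue \cite{Loy}. What we need from that condition is an instance of the maximal ergodic lemma, and we include Garsia's short argument \cite{Gar} for it. Codes for infinite sequences in which every prefix can be decoded early are also studied in algorithmic information theory, see Barmpalias and Lewis-Pye \cite{BL}.

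{\bf Contributions.} We give short, self-contained proofs of the following statements, in which $S=\supp\pi_0$.
\begin{enumerate}
\item[(a)] If $\pi_0$ is invariant, then
\begin{equation*}
  h_{\tp}(f;S)\leq\CE{1}\leq\log(1+\lfloor2^{h_{\tp}(f;S)}\rfloor).
\end{equation*}
\item[(b)] If $\pi_0$ is ergodic, then $\CE{2}\leq\log(1+\lfloor2^{h_{\pi_0}(f)}\rfloor)$.
\item[(c)] If $\mu$ is invariant and $\mu\ll\pi_0$, then $\CE{3}\geq h_\mu(f)$.
\end{enumerate}
Together with \eqref{eq_order}, they contain all six theorems of \cite{KY}. The tools are classical, and the main simplification lies in the policy. The coder waits until the orbit reaches a point from which a fixed prefix code never falls behind, and then sends codewords without pause. This policy yields every upper bound.

{\bf Organization of the paper.} Section~\ref{sec_prelim} fixes notation. Statements (a), (b) and (c) are proved in Sections~\ref{sec_e1}, \ref{sec_e2} and~\ref{sec_e3}, and matched with the theorems of \cite{KY} in Section~\ref{sec_disc}. Section~\ref{sec_ex}, which the main proof does not need, treats non-ergodic measures and two examples. The appendix proves the two textbook inequalities that we use.

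\section{Notation and elementary facts about entropy}\label{sec_prelim}

Put $d_n(x,y) := \max_{0\leq i<n}d(f^i(x),f^i(y))$, and let $r_{\spn}(n,\ep;S)$ be the least number of closed $d_n$-balls of radius $\ep$ in $X$ that cover $S=\supp\pi_0$. The topological entropy of $f$ on $S$ is
\begin{equation*}
  h_{\tp}(f;S) := \sup_{\ep>0}\limsup_{n\to\infty}\frac1n\log r_{\spn}(n,\ep;S).
\end{equation*}

A Borel probability measure $\mu$ is \emph{invariant} if $\mu\circ f^{-1}=\mu$. It is \emph{ergodic} if, in addition, every Borel set $B=f^{-1}(B)$ has measure $0$ or $1$. For a finite Borel partition $\PC$, let $\PC^n := \bigvee_{i=0}^{n-1}f^{-i}\PC$, with empty cells discarded. The metric entropy of an invariant measure $\mu$ is given by
\begin{equation*}
  h_\mu(f;\PC) := \lim_{n\to\infty}\frac{H_\mu(\PC^n)}{n},\quad h_\mu(f) := \sup_{\PC}h_\mu(f;\PC),
\end{equation*}
where $H_\mu$ is Shannon entropy \cite{Wal}. Both entropies may be infinite, in which case the upper bounds in (a) and (b) are read as $\infty$.

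A \emph{word} is a nonempty finite string $w$ over $\MC$, and $|w|$ is its length. A set of words is \emph{prefix-free} if none of them is an initial segment of another. A concatenation of words from such a set can be parsed from left to right, each word being recognized at its last letter. Besides the basic rules for Shannon entropy, we use two facts from information theory \cite{CT}.

\emph{Shannon's code.} Let $m\geq2$, and let $(p_1,\ldots,p_r)$ be a probability vector with entropy $H$, zero entries being allowed. Then there is a prefix-free set of $r$ distinct words $w_i$ with
\begin{equation}\label{eq_shannon}
  \sum_{i=1}^r p_i|w_i|\leq\frac{H}{\log m}+1.
\end{equation}

\emph{Fano's inequality.} Let $\xi$ and $\hat\xi$ be random elements of $\{1,\ldots,r\}$, where $\hat\xi$ is a function of a finite-valued variable $Y$. If $\hat\xi\neq\xi$ has probability at most $\alpha\leq1/2$, then
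\begin{equation}\label{eq_fano}
  H(\xi\,|\,Y)\leq\varphi_r(\alpha) := H_{\mathrm b}(\alpha)+\alpha\log r,
\end{equation}
where $H_{\mathrm b}$ is the binary entropy function. Note that $\varphi_r(\alpha)\to0$ as $\alpha\downarrow0$.

\section{Eventual almost sure estimation}\label{sec_e1}

We first describe the policy behind all of the upper bounds. Let $m\geq2$. A \emph{$(k,\ep)$-code} is a Borel map $c$ from $X$ into a finite prefix-free set $W$, together with points $y_w\in X$, $w\in W$, such that
\begin{equation}\label{eq_code}
  d_k(x,y_{c(x)})\leq\ep\quad\mbox{for all } x\in S.
\end{equation}
So one word describes $k$ steps of the orbit. The points from which the code never falls behind form the Borel set
\begin{equation*}
  A_c := \Bigl\{x\in X : \sum_{j=0}^{n-1}|c(f^{jk}(x))|\leq nk\ \mbox{ for all } n\geq1\Bigr\}.
\end{equation*}

\begin{lemma}\label{lem_policy}
Let $\pi_0$ be invariant, let $c$ be a $(k,\ep)$-code, and let $s=s(x_0)$ be the first time $t\geq k$ with $x_t\in A_c$ (or $\infty$ if there is none). Then there is a policy under which, almost surely, $e_t\leq\ep$ for all $t\geq s$.
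\end{lemma}

\begin{IEEEproof}
If $s=\infty$, the coder sends only zeros. Otherwise it sends the concatenation
\begin{equation}\label{eq_stream}
  q_0q_1q_2\ldots = \underbrace{0\ldots0}_{s-k}\,1\ c(x_s)\,c(x_{s+k})\,c(x_{s+2k})\ldots
\end{equation}
Each $q_t$ is a Borel function of $x_0$, so this coder is admissible. The first $1$ arrives at time $s-k$ and tells the estimator the value of $s$. Since $x_s\in A_c$, for every $n\geq0$ the last letter of $w=c(x_{s+nk})$ arrives at time
\begin{equation*}
  s-k+\sum_{j=0}^{n}|c(x_{s+jk})|\leq s+nk.
\end{equation*}
The estimator therefore knows $w$ at time $s+nk$, and it outputs $\hat x_{s+nk+i} := f^i(y_w)$ for $0\leq i<k$. In all other situations it outputs a preassigned point. By invariance, almost every orbit stays in $S$, and then \eqref{eq_code} gives $e_t\leq\ep$ for $t\geq s$.
\end{IEEEproof}

\begin{theorem}\label{thm_e1}
Let $\pi_0$ be invariant and $h := h_{\tp}(f;S)$. Then
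\begin{equation*}
  h\leq\CE{1}\leq\log(1+\lfloor2^h\rfloor).
\end{equation*}
\end{theorem}

\begin{IEEEproof}
For the upper bound, let $h<\infty$, $m := 1+\lfloor2^h\rfloor$ and $\ep>0$. Since $\log m>h$, there is $k$ with $r_{\spn}(k,\ep;S)\leq m^k$. Label the centers of a minimal cover by distinct words of length $k$, and let $c(x)$ be the label of the $d_k$-nearest center, ties being broken in a fixed order. This is a $(k,\ep)$-code with $A_c=X$, so Lemma~\ref{lem_policy} gives (E1) with $T=k$.

For the lower bound, suppose that $m$ letters suffice for every $\ep$. Fix $\ep$, a policy and a time $T$ as in (E1), and let $G$ be the full-measure set of initial states with $e_t\leq\ep$ for all $t\geq T$. Split $G$ into at most $m^{T+n}$ classes according to the string $q_0\ldots q_{T+n-1}$. States in one class $D$ receive the same estimates up to time $T+n-1$, so the closure of $f^T(D)$ has $d_n$-diameter at most $2\ep$. The union of these closures is closed, and it has full measure because its preimage under $f^T$ contains $G$. Hence it contains $S$, and
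\begin{equation*}
  r_{\spn}(n,2\ep;S)\leq m^{T+n}.
\end{equation*}
Taking exponential growth rates in $n$, and then the supremum over $\ep$, gives $h\leq\log m$.
\end{IEEEproof}

\section{Asymptotic almost sure estimation}\label{sec_e2}

For (E2), the time $s$ in Lemma~\ref{lem_policy} only has to be finite almost surely. This lets us use words of unequal length.

Let $\PC$ be a finite Borel partition of $X$ into cells of diameter at most $\ep$; one exists by compactness. For every $k$, fix a point in each cell of $\PC^k$. These cells have $d_k$-diameter at most $\ep$, so labelling them by distinct words of a prefix-free set defines a $(k,\ep)$-code. We call the codes obtained in this way \emph{$\PC$-codes}.

\begin{lemma}\label{lem_positive}
If $\mu$ is invariant and $h_\mu(f)<\log m$, then $\mu(A_c)>0$ for some $\PC$-code $c$.
\end{lemma}

\begin{IEEEproof}
Since $h_\mu(f;\PC)<\log m$, we can choose $k$ with $H_\mu(\PC^k)/\log m+1<k$. By \eqref{eq_shannon}, there is a labelling $c$ of $\PC^k$ for which the bounded function $g(x) := |c(x)|-k$ satisfies $\int g\,\rmd\mu<0$.

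We now follow Garsia \cite{Gar}. Put
\begin{equation*}
  u_N := \max_{0\leq n\leq N}\ \sum_{j=0}^{n-1}g\circ f^{jk},
\end{equation*}
so that $u_N\geq0$ because of the empty sum. Where $u_N>0$, the maximum is attained at some $n\geq1$, and splitting off the first term gives $u_N\leq g+u_N\circ f^k$. Hence, on all of $X$,
\begin{equation*}
  u_N\leq g\,\mathbf{1}_{\{u_N>0\}}+u_N\circ f^k.
\end{equation*}
Integration and invariance yield $\int_{\{u_N>0\}}g\,\rmd\mu\geq0$. The sets $\{u_N>0\}$ increase to $X\setminus A_c$, so
\begin{equation*}
  \int_{X\setminus A_c}g\,\rmd\mu\geq0>\int_Xg\,\rmd\mu.
\end{equation*}
Thus $A_c$ is not a null set.
\end{IEEEproof}

\begin{theorem}\label{thm_e2}
If $\pi_0$ is ergodic, then
\begin{equation*}
  \CE{2}\leq\log(1+\lfloor2^{h_{\pi_0}(f)}\rfloor).
\end{equation*}
\end{theorem}

\begin{IEEEproof}
Let $h_{\pi_0}(f)<\infty$, $m := 1+\lfloor2^{h_{\pi_0}(f)}\rfloor$ and $\ep>0$. Lemma~\ref{lem_positive} provides a $(k,\ep)$-code with $\pi_0(A_c)>0$. The set
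\begin{equation}\label{eq_B}
  B_c := \bigcap_{N\geq0}\ \bigcup_{t\geq N}f^{-t}(A_c)
\end{equation}
of points that visit $A_c$ infinitely often satisfies $f^{-1}(B_c)=B_c$. It is a decreasing intersection of sets of measure at least $\pi_0(A_c)$, so it has positive measure, and hence measure one. The time $s$ in Lemma~\ref{lem_policy} is finite on $B_c$, which proves (E2).
\end{IEEEproof}

\section{Asymptotic estimation in expectation}\label{sec_e3}

By \eqref{eq_order}, the upper bound for (E3) is already established, and a lower bound for (E3) serves for (E2) as well. The point is that an accurate estimator can usually tell which cell of a given partition contains the state.

\begin{theorem}\label{thm_e3}
Let $\pi_0$ be arbitrary, and let $\mu$ be an invariant probability measure with $\mu\ll\pi_0$. Then
\begin{equation*}
  \CE{3}\geq h_\mu(f).
\end{equation*}
In particular, no finite alphabet suffices for all $\ep$ if $h_\mu(f)=\infty$.
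\end{theorem}

\begin{IEEEproof}
Suppose that $m$ letters suffice for every $\ep$. Fix a Borel partition $\PC=\{P_1,\ldots,P_r\}$ and $\alpha\in(0,1/2]$, and let $\xi_t$ be the index of the cell containing $x_t$.

\emph{Step 1.} By regularity of $\mu$, there are compact sets $K_i\subset P_i$ whose union $K$ satisfies $\mu(K)\geq1-\alpha/2$. Choose $\rho>0$ such that points of different $K_i$ are more than $2\rho$ apart. A policy achieving (E3) satisfies
\begin{equation*}
  \limsup_{t\to\infty}\pi_0(e_t>\rho)\leq\ep/\rho^p
\end{equation*}
by Markov's inequality. Since $\mu\ll\pi_0$, all sets of sufficiently small $\pi_0$-measure have $\mu$-measure at most $\alpha/2$. Taking $\ep$ small, we thus find a policy and a time $T$ with $\mu(e_t>\rho)\leq\alpha/2$ for all $t\geq T$.

The closed $\rho$-ball around $\hat x_t$ meets at most one $K_i$. Let $\hat\xi_t$ be this index $i$, or $1$ if there is none. If $x_t\in K$ and $e_t\leq\rho$, then $\hat\xi_t=\xi_t$. As $\mu$ is invariant, it follows that
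\begin{equation*}
  \mu(\hat\xi_t\neq\xi_t)\leq\alpha\quad\mbox{for all } t\geq T.
\end{equation*}

\emph{Step 2.} The string $Y := (q_0,\ldots,q_{n-1})$ takes at most $m^n$ values and determines $\hat\xi_0,\ldots,\hat\xi_{n-1}$. Computing entropies under $\mu$ and applying \eqref{eq_fano} for $t\geq T$, we get
\begin{align*}
  H_\mu(\PC^n) = H(\xi_0,\ldots,\xi_{n-1}) &\leq H(Y)+\sum_{t=0}^{n-1}H(\xi_t\,|\,Y)\\
  &\leq n\log m+T\log r+n\varphi_r(\alpha).
\end{align*}
Divide by $n$, let $n\to\infty$, and then let $\alpha\downarrow0$. This gives $h_\mu(f;\PC)\leq\log m$ for every $\PC$.
\end{IEEEproof}

\section{Discussion}\label{sec_disc}

{\bf The theorems of Kawan and Y\"uksel.} In the numbering of the arXiv version of \cite{KY}, the six theorems are recovered as follows.
\begin{enumerate}
\item[(a)] Theorem~\ref{thm_e1} contains \cite[Thm.~III.1]{KY}. With \eqref{eq_order} it gives the topological upper bound for (E2), which is \cite[Thm.~IV.1]{KY}.
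\item[(b)] Theorem~\ref{thm_e2} is \cite[Thm.~IV.2]{KY} without the assumption that the Shannon-McMillan-Breiman theorem holds with exponentially small deviation probabilities for suitable fine partitions. With \eqref{eq_order} it gives the upper bound for (E3), which is \cite[Thm.~V.1]{KY}.
\item[(c)] Theorem~\ref{thm_e3} and \eqref{eq_order} give both lower bounds for (E2) in \cite[Thm.~IV.5]{KY}. The case $\mu=\pi_0$ contains the lower bound for (E3) in \cite[Thm.~V.2]{KY}, since admitting only periodic finite-memory policies cannot decrease $C_0$. Ergodicity is not needed there either.
\end{enumerate}
It is asked in \cite[Sec.~VI]{KY} whether the extra hypotheses mentioned in (b) and (c) can be dropped, and whether the lower bounds extend to non-invertible maps. The answer is yes in each case.

{\bf Why the proof is shorter.} A typical-set code fails on atypical blocks, and (E2) allows only finitely many failures. This is what leads to growing blocks and a rate of convergence in \cite{KY}. A prefix code describes every block, and time saved on short words pays for long ones, so only the mean length matters. Waiting for $A_c$ also avoids any discussion of $f^k$, which need not be ergodic. In the lower bound, Fano's inequality uses only the error probability at each single time. We never need the frequency of errors along an individual orbit, which is where periodicity enters in \cite{KY}.

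{\bf Limitations.} The starting time $s$ depends on the entire forward orbit of $x_0$. The model permits this, but the policy of Theorem~\ref{thm_e2} is not a practical one. For (E3), the block code in \cite{KY} has the advantage of a bounded look-ahead. For (E2), our argument gives no estimate on the distribution of $s$.

\section{Corollaries and examples}\label{sec_ex}

A longer header in \eqref{eq_stream} handles non-ergodic measures.

\begin{corollary}
Let $\pi_0$ be invariant, and let $h^*$ be the supremum of $h_\mu(f)$ over all invariant probability measures $\mu\ll\pi_0$. Then
\begin{equation*}
  h^*\leq\CE{3}\leq\CE{2}\leq\log(1+\lfloor2^{h^*}\rfloor).
\end{equation*}
\end{corollary}

\begin{IEEEproof}
Only the last inequality remains to be shown. Let $h^*<\infty$ and $m := 1+\lfloor2^{h^*}\rfloor$, and fix $\ep$ and $\PC$ as in Section~\ref{sec_e2}. There are countably many $\PC$-codes $c_1,c_2,\ldots$, with block lengths $k_1,k_2,\ldots$ In the notation \eqref{eq_B}, the set $Z := X\setminus\bigcup_iB_{c_i}$ satisfies $f^{-1}(Z)=Z$. If $\pi_0(Z)>0$, then $\mu := \pi_0(\,\cdot\,|Z)$ is invariant and $h_\mu(f)\leq h^*<\log m$. Lemma~\ref{lem_positive} then gives $\mu(B_{c_i})\geq\mu(A_{c_i})>0$ for some $i$, contradicting $\mu(Z)=1$.

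So, almost surely, the coder can take the least $i$ with $x_0\in B_{c_i}$ and the first $s\geq k_i+i$ with $x_s\in A_{c_i}$. It sends $s-k_i-i$ zeros, $i$ ones and one zero, followed by the words $c_i(x_s),c_i(x_{s+k_i}),\ldots$ On $Z$ it sends only zeros. The header reveals $i$ and $s$ and ends at time $s-k_i$, so the proof of Lemma~\ref{lem_policy} applies unchanged.
\end{IEEEproof}

The following examples show that neither ergodicity nor the form of the rounding can be changed in Theorem~\ref{thm_e2}. In both, $f$ is a one-sided full shift, with $d(a,b)=2^{-\min\{i:\,a_i\neq b_i\}}$ for $a\neq b$.

\begin{example}
On three symbols, let $\pi_0$ be the average of the uniform Bernoulli measure and the point mass at a constant sequence. Entropy is affine in the measure \cite{Wal}, so $h_{\pi_0}(f)=\frac12\log3$, and the bound of Theorem~\ref{thm_e2} would be $\log2$. However, Theorem~\ref{thm_e3} gives $\CE{2}\geq\CE{3}\geq\log3$.
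\end{example}

\begin{example}
On five symbols, let $\pi_0$ be the Bernoulli measure with weights $(\frac12,\frac18,\frac18,\frac18,\frac18)$. Its entropy is $\log4$, so $\CE{2}\leq\log5$. We claim that equality holds.

Suppose that four letters achieve (E2) with $\ep=1/2$, and write $x_0=(a_0,a_1,\ldots)$. There are $T$ and a set $G$ with $\pi_0(G)\geq3/4$ on which $a_t$ is the first symbol of $\hat x_t$ for all $t\geq T$. On $G$, the block $a_T\ldots a_{T+n-1}$ takes at most $4^{T+n}$ values. Those values with probability below $4^{-T-n}/8$ contribute at most $1/8$ to $\pi_0(G)$. The negative logarithm of the probability of the block is a sum of $n$ independent variables, each uniform on $\{1,3\}$. By the central limit theorem, the total mass of the blocks with probability at least $4^{-T-n}/8$ therefore tends to $1/2$. Hence $\pi_0(G)\leq5/8$, a contradiction.
\end{example}

\section{Appendix}

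We recall the standard proofs of the two facts stated in Section~\ref{sec_prelim}.

\begin{IEEEproof}[Proof of \eqref{eq_shannon}]
For $p_i>0$ put $\ell_i := \lfloor-\log p_i/\log m\rfloor+1$, so that $m^{-\ell_i}<p_i$. Choose the remaining $\ell_i\in\N$ so large that $\sum_im^{-\ell_i}\leq1$. Then $\sum_ip_i\ell_i\leq H/\log m+1$. Renumber so that $\ell_1\leq\cdots\leq\ell_r$, and choose words $w_i$ of length $\ell_i$ in this order. Among the words of length $\ell_i$, the fraction that begin with an earlier $w_j$ is $\sum_{j<i}m^{-\ell_j}<1$. So $w_i$ can always be chosen to keep the set prefix-free.
\end{IEEEproof}

\begin{IEEEproof}[Proof of \eqref{eq_fano}]
Put $V := 0$ if $\hat\xi=\xi$ and $V := \xi$ otherwise, and let $\alpha'\leq\alpha$ be the probability that $V\neq0$. Since $Y$ and $V$ determine $\xi$, we have $H(\xi\,|\,Y)\leq H(V)\leq H_{\mathrm b}(\alpha')+\alpha'\log r$. The right-hand side is increasing in $\alpha'\in[0,1/2]$.
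\end{IEEEproof}

\end{document}
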